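\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lemma}[thm]{\bf Lemma}

\newcommand{\mP}{{\mathbb P}}
\newcommand{\x}{{\mathbb X}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\setlength{\baselineskip}{1.4em}

\title{On the Rees algebras of truncated ideals of points in the plane.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction.}

Let $\x$ be a set of $s \ge 1$ points in $\mP^2$, with ideal
$I = \oplus_t I_t \subseteq R = \kk[w_1,w_2,w_3]$. The forms in $I_t$ generate an
ideal whose Rees algebra is
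\[ \R(I_t) = R[I_tT] \subseteq R[T]. \]
For large $t$, this ring is the bi-graded coordinate ring of the blowup of $\mP^2$
at $\x$. We give it the standard grading in which $R_1$ and $I_tT$ have degree $1$.

Morey and Ulrich \cite{m-u} described the Rees algebras of a class of linearly
presented perfect ideals of codimension two. For an arbitrary set of points, H\`a
\cite[Theorem 2.4]{ha} proved that $\R(I_t)$ is Cohen-Macaulay and defined by
quadrics for all large $t$, namely for $t \ge \max\{4,s+1\}$. His proof first
treats a binomial coefficient number of points in generic position, and then removes
points one at a time. Each step uses a cohomological criterion for subschemes of a
product of projective spaces, adapted from Hyry \cite{hy}, and vanishing theorems on
the blown-up surface. The Cohen-Macaulay half of the theorem was extended to much more
general ideals by Cutkosky and H\`a \cite{c-h} and by H\`a and Trung \cite{h-t}, again
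through Hyry's method and the cohomology of the blowup. Lin and Polini \cite{l-p}
found the defining equations for truncations of complete intersections.

The purpose of this paper is to give a short algebraic proof of both halves of
H\`a's theorem. Let $H$ be the Hilbert function of $R/I$, and let $\sigma$ be the
least positive integer with $H(\sigma) = H(\sigma-1)$. Since $H$ increases strictly
from $1$ until it reaches the constant value $s$, we have $\sigma \le s$. Hence the
following statement contains H\`a's theorem, including its bound.

\begin{thm}[Theorem \ref{main}]
Let $\x$ be any set of points in $\mP^2$. For every $t \ge \sigma+1$, the Rees algebra
$\R(I_t)$ is Cohen-Macaulay, and its defining ideal is generated by the $2 \times 2$
minors of a matrix of linear forms with three rows.
\end{thm}

The paper has two sections. In the first, we assign weights to the variables of a
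polynomial ring and prove two elementary lemmas: the subring $A$ of weight zero is
defined by $2 \times 2$ minors, and the pieces of small non-negative weight have
large depth over $A$. In the second, we take the weight zero part of the Koszul
complex on the syzygies of $I$. A single count of depths shows both that $\R(I_t)$ is
Cohen-Macaulay and that it is a quotient of $A$ by linear forms. There is no induction
on the points, no general position argument and no cohomology on the blowup.

The closest earlier work is \cite{l-p}. The ring $A$ is the Rees algebra of a direct
sum of powers of $(w_1,w_2,w_3)$, and the idea of mapping it onto a truncated Rees
algebra appears there. So does the presentation in Lemma \ref{minors}, which Lin and
Polini obtain from a Gr\"obner basis. Lemma \ref{depth} is a simple case of the results
of Stanley \cite{st} and Van den Bergh \cite{vdb} on semi-invariants of tori. Passing
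to a graded strand of a resolution is the method of diagonal subalgebras of
\cite{stv} and \cite{chtv}, and the count of depths is the one in the acyclicity
lemma of Peskine and Szpiro \cite{p-s}. What we add is the observation that, for any
set of points, the weights in the Koszul complex all fall in the range of Lemma
\ref{depth}. We prove what we need of these results, and assume only standard facts
on Hilbert functions, free resolutions, depth and local cohomology.

The field $\kk$ is algebraically closed, of any characteristic. We write
$\fm = (w_1,w_2,w_3) \subseteq R$, and $I_2(M)$ for the ideal of $2 \times 2$ minors
of a matrix $M$.

\section{Polynomials of a given weight}

Fix positive integers $a_0, \ldots, a_m$. In the polynomial ring
$S = R[y_0, \ldots, y_m]$, give each $w_p$ weight $1$ and give $y_i$ weight $-a_i$.
Let $S_{[c]}$ be the span of the monomials of weight $c$. Then $A = S_{[0]}$ is a ring,
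and each $S_{[c]}$ is an $A$-module. We grade them by the degree in the $y_i$. Note that
the irrelevant ideal $A_+$ is contained in $\fm S$.

For a monomial $u \in R$, the monomial $u\,y_{i_1} \cdots y_{i_n}$ has weight $c$
exactly when $\deg u = c + a_{i_1} + \cdots + a_{i_n}$. By factoring $u$ accordingly,
we see that $A$ is generated in degree $1$, by the monomials $uy_i$ with
$\deg u = a_i$, and that
\begin{equation} \label{gen}
S_{[c]} = R_c \cdot A \quad \mbox{for all } c \ge 0.
\end{equation}
Let $U$ be the polynomial ring with a variable $[uy_i]$ for each of these generators.
Let $\widetilde M$ be the matrix with one column
\[ \big( [w_1vy_i], \ [w_2vy_i], \ [w_3vy_i] \big)^{\rm tr} \]
for each $i$ and each monomial $v \in R$ of degree $a_i - 1$.

\begin{lemma} \label{minors}
The kernel of the surjection $U \rightarrow A$ is $I_2(\widetilde M)$.
\end{lemma}

\begin{proof}
The minors lie in the kernel. As monomials map to monomials, the kernel is spanned by
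the differences
\[ [u_1y_{i_1}] \cdots [u_ny_{i_n}] - [u_1'y_{i_1}] \cdots [u_n'y_{i_n}]
\quad \mbox{with } u_1 \cdots u_n = u_1' \cdots u_n'. \]
Write out $u_1, \ldots, u_n$ as one word in the letters $w_1,w_2,w_3$, divided into
blocks of lengths $a_{i_1}, \ldots, a_{i_n}$, and do the same for
$u_1', \ldots, u_n'$. The second word is obtained from the first by a sequence of
transpositions. A transposition inside a block does not change the corresponding
monomial of $U$. A transposition between two blocks replaces a factor
$[w_pvy_i][w_qv'y_j]$ by $[w_qvy_i][w_pv'y_j]$, which is congruent to it modulo
$I_2(\widetilde M)$.
\end{proof}

The depth of a finitely generated graded $A$-module is taken with respect to $A_+$. It
is the least $n$ for which the local cohomology $H^n_{A_+}$ of the module is non-zero.

\begin{lemma} \label{depth}
If $0 \le c < a_0 + \cdots + a_m$, then $\depth S_{[c]} \ge m+3$.
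\end{lemma}

\begin{proof}
Let $\fa = \fm S$ and $\fb = (y_0, \ldots, y_m)S$. The radical of $A_+S$ is
$\fa \cap \fb$, so $H^n_{A_+}(S_{[c]})$ is the weight $c$ part of
$H^n_{\fa \cap \fb}(S)$. Consider the Mayer-Vietoris sequence
\[ H^n_{\fa}(S) \oplus H^n_{\fb}(S) \rightarrow H^n_{\fa \cap \fb}(S)
\rightarrow H^{n+1}_{\fa + \fb}(S). \]
Since $S$ has $m+4$ variables, the last term is zero for $n < m+3$. The only non-zero
local cohomology of $S$ with support in $\fa$ is $H^3_{\fa}(S)$. It has a basis of
Laurent monomials with negative exponents on all the $w_p$ and non-negative exponents
on the $y_i$, so its weights are at most $-3$. In the same way, the only non-zero one
with support in $\fb$ is $H^{m+1}_{\fb}(S)$, and its weights are at least
$a_0 + \cdots + a_m$. Thus the first term is zero in weight $c$ for every $n$, and the
lemma follows.
\end{proof}

\section{The Rees algebras in large degree}

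We return to the ideal $I$ of $\x$. Since $R/I$ is Cohen-Macaulay of codimension two,
the minimal free resolution of $I$ has the form
\begin{equation} \label{res}
0 \rightarrow \bigoplus_{j=1}^{m-1} R(-e_j) \rightarrow \bigoplus_{i=1}^{m} R(-d_i)
\rightarrow I \rightarrow 0.
\end{equation}
Let $F_1, \ldots, F_m$ be the corresponding generators of $I$, and let
$\sum_i L_{ji}F_i = 0$, for $1 \le j \le m-1$, be their syzygies, so that
$\deg L_{ji} = e_j - d_i$. We recall that
\begin{equation} \label{degrees}
\sum_i d_i = \sum_j e_j \quad \mbox{and} \quad \max_i d_i < \max_j e_j = \sigma+1.
\end{equation}
Indeed, the inequality holds because each $F_i$ occurs in some syzygy and
(\ref{res}) is minimal. Moreover,
$1 - \sum_i \lambda^{d_i} + \sum_j \lambda^{e_j} = (1-\lambda)^2h(\lambda)$, where
$h(\lambda) = \sum_n (H(n)-H(n-1))\lambda^n$ is a polynomial of degree $\sigma-1$.
The two equalities follow by differentiating at $\lambda = 1$ and by comparing degrees.

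Choose a basis of $I_t$ and corresponding variables $z_0, \ldots, z_r$. The defining
ideal of $\R(I_t)$ is the kernel of the resulting surjection
$R[z_0, \ldots, z_r] \rightarrow \R(I_t)$. For $G \in I_t$, let $\langle G \rangle$ be
the linear form in $z_0, \ldots, z_r$ which maps to $GT$.

\begin{thm} \label{main}
Let $\x$ be any set of points in $\mP^2$, let $t \ge \sigma+1$, and let
$G_1, \ldots, G_N$ be a basis of $I_{t-1}$. Then $\R(I_t)$ is Cohen-Macaulay, and its
defining ideal is generated by the $2 \times 2$ minors of
\[ M = \left[ \begin{array}{cccc}
w_1 & \langle w_1G_1 \rangle & \ldots & \langle w_1G_N \rangle \\
w_2 & \langle w_2G_1 \rangle & \ldots & \langle w_2G_N \rangle \\
w_3 & \langle w_3G_1 \rangle & \ldots & \langle w_3G_N \rangle
\end{array} \right]. \]
\end{thm}

\begin{proof}
Put $a_0 = 1$, $a_i = t - d_i$ for $1 \le i \le m$, and $c_j = t - e_j$ for
$1 \le j \le m-1$. By (\ref{degrees}),
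\begin{equation} \label{range}
a_i \ge 1, \qquad c_j \ge 0, \qquad
\sum_{j=1}^{m-1} c_j = \sum_{i=1}^m a_i - t < \sum_{i=0}^m a_i.
\end{equation}
Form $S$ and $A$ as in Section 1 with these $a_i$, and define a map of $R$-algebras
\[ \theta : S \rightarrow R[T_0,T], \qquad y_0 \mapsto T_0, \quad
y_i \mapsto F_iT \ \ (1 \le i \le m). \]
It preserves weights if $T_0$ and $T$ are given weights $-1$ and $-t$. As
$I_t = \sum_i R_{a_i}F_i$, we have $\theta(A) = \kk[R_1T_0, I_tT]$. Setting $T_0 = 1$ is
injective on polynomials of weight zero, and so identifies $\theta(A)$ with $\R(I_t)$.

The element $\ell_j = \sum_{i=1}^m L_{ji}y_i$ lies in $\ker \theta$ and has weight
$-c_j$. Let $K_\bullet$ be the Koszul complex of $\ell = \ell_1, \ldots, \ell_{m-1}$
over $S$, and let
\[ C_\bullet : \quad 0 \rightarrow C_{m-1} \rightarrow \cdots \rightarrow C_1
\rightarrow C_0 = A, \qquad
C_n = \bigoplus_{j_1 < \cdots < j_n} S_{[c_{j_1} + \cdots + c_{j_n}]}, \]
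be its part of weight zero. By (\ref{range}) and Lemma \ref{depth}, every $C_n$ has
depth at least $m+3$. Put $B = H_0(C_\bullet)$, so that $\theta$ induces a surjection
$B \rightarrow \R(I_t)$.

\medskip
{\bf Step 1:} {\it The modules $H_n(C_\bullet)$ for $n \ge 1$, and the kernel of
$B \rightarrow \R(I_t)$, are $A_+$-torsion.}

Let $\fq \ne \fm$ be a prime of $R$. It contains the ideal of at most one point of
$\x$. So $IR_\fq$ is either $R_\fq$, or is generated by a regular sequence $g,h$.
Over $R_\fq$, the resolution (\ref{res}) is the direct sum of a minimal resolution and
a trivial complex. Therefore, after invertible $R_\fq$-linear changes of
$y_1, \ldots, y_m$ and of $\ell$, we have either
\[ (F_1, \ldots, F_m) = (1,0, \ldots, 0) \quad \mbox{and} \quad
\ell = y_2, \ldots, y_m, \]
or
\[ (F_1, \ldots, F_m) = (g,h,0, \ldots, 0) \quad \mbox{and} \quad
\ell = hy_1 - gy_2, \ y_3, \ldots, y_m. \]
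In both cases $\ell$ is a regular sequence which generates $(\ker \theta)_\fq$. (In the
second case, a form in $R_\fq[y_1,y_2]$ that vanishes at $(g,h)$ is divisible by
$hy_1 - gy_2$, by Gauss' lemma.) It follows that the $R$-modules $H_n(K_\bullet)$ for
$n \ge 1$, and $\ker \theta / (\ell)$, are supported at $\fm$, that is, they are
$\fm$-torsion. The modules in Step 1 are their parts of weight zero, and
$A_+ \subseteq \fm S$. This proves Step 1.

\medskip
{\bf Step 2:} {\it $B = \R(I_t)$, and this ring is Cohen-Macaulay.}

Let $Q_n = \coker(C_{n+1} \rightarrow C_n)$. We show by descending induction that
$\depth Q_n \ge n+4$ for $0 \le n \le m-1$. This holds for $Q_{m-1} = C_{m-1}$. Suppose
it holds for some $n \ge 1$. Then the torsion submodule $H_n(C_\bullet)$ of $Q_n$ is
zero, so
\[ 0 \rightarrow Q_n \rightarrow C_{n-1} \rightarrow Q_{n-1} \rightarrow 0 \]
is exact. Hence $\depth Q_{n-1} \ge \min\{ m+3, \ \depth Q_n - 1 \} \ge n+3$, which
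completes the induction.

In particular, $B = Q_0$ has depth at least $4$. The kernel of
$B \rightarrow \R(I_t)$, being torsion, is therefore zero. Finally, $\R(I_t)$ is a
domain with fraction field $\kk(w_1,w_2,w_3,T)$, so it has dimension $4$ and is
Cohen-Macaulay.

\medskip
{\bf Step 3:} {\it The defining ideal of $\R(I_t)$ is $I_2(M)$.}

By Step 2 and (\ref{gen}), the kernel of $A \rightarrow \R(I_t)$ is
$\sum_j \ell_j S_{[c_j]} = \sum_j (\ell_jR_{c_j})A$. It is generated in degree $1$,
because each $\ell_j$ is linear in the $y_i$. So by Lemma \ref{minors}, the kernel of
$U \rightarrow \R(I_t)$ is generated by $I_2(\widetilde M)$ and linear forms. The map
$U \rightarrow \R(I_t)$ factors through the surjection
\[ U \rightarrow R[z_0, \ldots, z_r], \qquad [w_py_0] \mapsto w_p, \quad
[uy_i] \mapsto \langle uF_i \rangle \ \ (1 \le i \le m), \]
and the image of its kernel is the defining ideal of $\R(I_t)$. The linear forms go to
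zero, since $R[z_0, \ldots, z_r] \rightarrow \R(I_t)$ is injective in degree $1$. Thus
the defining ideal is generated by the $2 \times 2$ minors of the image of
$\widetilde M$. The products $vF_i$ with $\deg v = a_i - 1$ span $I_{t-1}$, so the
columns of this image have the same $\kk$-linear span as the columns of $M$. The two
matrices therefore have the same ideal of $2 \times 2$ minors.
\end{proof}

{\bf Remark:} The bound $\sigma+1$ cannot be replaced by $\sigma$. Six general points
have $\sigma = 3$, and $I_3$ maps $\mP^2$ birationally onto a cubic surface in $\mP^3$.
The equation of this surface is a minimal generator of the defining ideal of $\R(I_3)$.

\medskip
{\bf Remark:} Suppose $\x$ consists of $\binom{d+1}{2}$ points in generic position and
$t = d+1$. Then $m = d+1$, every $a_i$ is $1$ and every $c_j$ is $0$. So $A$ is defined
by the $2 \times 2$ minors of a generic $3 \times (d+2)$ matrix, and $C_\bullet$ is the
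Koszul complex of $d$ linear forms of $A$. By Step 2 these form a regular sequence, so
$\R(I_{d+1})$ has the same Betti numbers as $A$. This recovers
\cite[Theorem 1.3]{ha}, the base case of the original induction.

\medskip
{\bf Remark:} We used that $\x$ is reduced only in Step 1, to see that $IR_\fq$ is the
unit ideal or a complete intersection. Theorem \ref{main} thus holds, with the same
proof, for every zero-dimensional locally complete intersection subscheme of $\mP^2$.

\end{document}
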